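\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{center}
{\large\bf On chirality and superposition in extended nonlinear supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all superpositions of plane waves with independent Grassmann amplitudes that solve the Volkov-Akulov equations, for any number $N$ of supersymmetries and any dimension $D\ge3$. Such a superposition is exact if and only if the cubic term vanishes on it. This happens either because the waves do not interact, or through a resonance of one of three explicit types. In four dimensions it follows that a translation invariant family of normalizable wave packets can be superposed if and only if each flavour is chiral after a $U(N)$ rotation. For $N=1$, plane waves in six or more directions can be superposed if and only if they have a common chirality, and the number six is optimal. Majorana plane waves can be superposed only if they all travel in the same direction.
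\\[5mm]
PACS: 11.30.Rd, 11.30.Pb, 11.10.Lm \\[2mm]
Keywords: chiral symmetry, nonlinear supersymmetry, Nambu-Goldstone fermions, exact solutions
\end{abstract}

\newpage

\noindent
When supersymmetry (SUSY) is broken spontaneously, the Nambu-Goldstone (NG) fermions carry a nonlinear (NL) realization of it, and their low energy dynamics is governed by the Volkov-Akulov (VA) action \cite{VA}. The fields of linear multiplets can be written as composites of these fermions \cite{IK}, and the same action forms the matter sector of NLSUSY general relativity \cite{KS}. It is therefore useful to know which free massless waves survive the VA self-interaction unchanged.

Shima, Tsuda and Okano \cite{STO} observed for $N=1$ that a chiral solution of the massless Dirac equation solves the full VA equation. Shima and Tsuda \cite{ST} extended this to all $N$ in four dimensions, and proposed that the cubic interaction selects a chirality. These works prove a sufficient condition, and do not determine whether there are other such solutions. In this letter we obtain a condition that is both necessary and sufficient, for all $N$ and all $D\ge3$, for superpositions of plane waves and of wave packets with independent amplitudes. It contains non-chiral solutions, and it shows exactly when chirality is forced.

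Two bosonic results are close in spirit, although we use neither. Null Maxwell fields solve nonlinear electrodynamics, as Schr\"odinger noticed (see \cite{OP}). Kishimoto and Yoneda \cite{KY} classified the Euler flows with finitely many Fourier modes, starting from the condition that two modes do not interact, and found that the genuinely three-dimensional ones are Beltrami flows.

We begin with the action. Let $n$ be the number of real supercharges, and collect all spinor and flavour components of the NG fermions in an $n$-component anticommuting field $\psi$. In a Majorana basis the matrices in the SUSY algebra (without central charges) are $\Gamma^a=(1,\alpha^i)$, where the $\alpha^i$ are real and symmetric and $\{\alpha^i,\alpha^j\}=2\delta^{ij}$. For $D=4$ we have $n=4N$ and $\Gamma^a=\gamma^0\gamma^a\otimes 1_N$. The metric is $(+,-,\dots,-)$, and $\hat q=q_a\Gamma^a$. The VA Lagrangian is
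\be
L=-\frac{1}{2\kappa^2}|w|,\qquad |w|=\det(\delta^a_b+t^a{}_b),\qquad
t^a{}_b=-i\kappa^2\,\psi^T\Gamma^a\partial_b\psi .
\ee
A chiral spinor in $D=4$ is not real, so we allow complex $\psi$ and return to the Majorana condition later.

The equation of motion has a well-known covariant form, whose derivation we recall. Put $D_a=(w^{-1})^b{}_a\partial_b$, $g=-i\kappa^2$ and $\epsilon^a=g\psi^T\Gamma^a\delta\psi$. Then
\[
\delta w^a{}_b=2g\,\delta\psi^T\Gamma^a\partial_b\psi+\partial_b\epsilon^a,\qquad
\partial_b\big(|w|(w^{-1})^b{}_a\big)=2g|w|(D_a\psi)^T\Gamma^cD_c\psi .
\]
Up to a total derivative, this gives
$\delta|w|=2g|w|(\delta\psi-\epsilon^aD_a\psi)^T\Gamma^cD_c\psi$.
The map $\delta\psi\mapsto\delta\psi-\epsilon^aD_a\psi$ is the identity plus a nilpotent matrix. Hence the Euler-Lagrange equation is equivalent to
\be
\Gamma^aD_a\psi=\sum_{m\ge0}(-1)^m\,(t^m)^b{}_a\,\Gamma^a\partial_b\psi=0 .
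\label{eom}
\ee
For a chiral field in $D=4$ one has $t=0$, which gives the result of \cite{STO,ST}.

Now consider
\be
\psi=\sum_A\vartheta_Au_A,\qquad \vartheta_A=\theta_Ae^{ip_A\cdot x},
\label{sup}
\ee
where the $\theta_A$ are independent Grassmann generators, the $p_A\ne0$ are real momenta, and the $u_A\neq0$ are complex commuting spinors. The terms of (\ref{eom}) have different degrees in the $\theta_A$, so they must vanish separately. The linear term gives the massless condition $\hat p_Au_A=0$, and hence $p_A^2=0$. We call such a pair $A=(p_A,u_A)$, with $u_A$ taken up to a factor, a {\it mode}. A set of modes, finite or infinite, is {\it admissible} if (\ref{sup}) solves (\ref{eom}) for each of its finite subsets. We write
\be
J^a_{AB}=u_A^T\Gamma^au_B,\qquad [AB|C]=u_A^T\hat p_Cu_B,\qquad s_{AB}=2p_A\cdot p_B ,
\ee
all symmetric in $A,B$. Regarded as an operator on covectors, $t(q)_b=q_at^a{}_b$, the matrix $t$ is
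\be
t(q)=\kappa^2\sum_{A<B}\vartheta_A\vartheta_B\,(u_A^T\hat q\,u_B)\,(p_B-p_A),
\label{t}
\ee
and the nonlinear terms of (\ref{eom}) give the equations
\be
E_m\equiv\sum_C\widehat{t^m(p_C)}\,u_C\,\vartheta_C=0\qquad(m\ge1).
\ee
In particular $E_1=-\kappa^2\sum_{A<B<C}\vartheta_A\vartheta_B\vartheta_C\,{\cal C}_{ABC}$, where
\be
{\cal C}_{123}=[12|3](\hat p_1-\hat p_2)u_3+[23|1](\hat p_2-\hat p_3)u_1+[31|2](\hat p_3-\hat p_1)u_2
\label{cubic}
\ee
is totally antisymmetric.

We call $A$ {\it isotropic} if $u_A^Tu_A=0$. We call $A$ and $B$ {\it twins} relative to $C$, written $A\sim_CB$, if $\hat p_Cu_A$ and $\hat p_Cu_B$ are nonzero and proportional. Two momenta are called parallel, or in the same direction, if they are proportional with a factor of either sign.

Our main result is the following. {\it For every $D\ge3$ and every $N$, a set of modes is admissible if and only if ${\cal C}_{ABC}=0$ for all its triples, and this holds if and only if the set is of at least one of the following types.}
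\begin{itemize}
\item {\it Type I (non-interacting).} $[AB|C]=0$ for all modes $A,B,C$ with $p_A\ne p_B$.

\item {\it Type II (star).} There is a null vector $k\neq0$ with the following properties. The modes $j,l,\dots$ with momenta not parallel to $k$ are isotropic, and their spinors $\hat ku_j$ are all proportional. The modes $\mu,\mu',\dots$ with momenta parallel to $k$ satisfy
\be
u_\mu^Tu_{\mu'}=0\ \ {\rm if}\ p_\mu\ne p_{\mu'},\qquad
[\mu j|l]\;(p_j-p_\mu)\cdot(p_l-p_\mu)=0 .
\label{star}
\ee

\item {\it Type III (rectangle).} There are exactly four modes. They are isotropic, their momenta are pairwise non-parallel, and
\be
p_1+p_4=p_2+p_3,\qquad 2\sim_13,\quad 2\sim_43,\quad 1\sim_24,\quad 1\sim_34 .
\label{rect}
\ee

\item {\it Type IV (triangle).} There are exactly three modes, with
\be
s_{12}=s_{13}=s_{23}\ne0,\qquad 2\sim_13,\quad 1\sim_23 .
\ee
\end{itemize}

To prove this we use light-cone components along a null direction $k$, which we call the axis and are free to choose. Take the last spatial axis along $k$, and diagonalize $\alpha^{D-1}$ by a real orthogonal matrix. Then
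\be
\hat q=\begin{pmatrix}q_+&\rho(q_\perp)^T\\ \rho(q_\perp)&q_-\end{pmatrix},\qquad
\rho(z)^T\rho(z)=\rho(z)\rho(z)^T=|z|^2 ,
\ee
where $\rho(z)$ is real and linear in $z\in{\mathbb R}^{D-2}$. We normalize $\hat k={\rm diag}(1,0)$. The modes along the axis and off it have the forms
\be
\begin{aligned}
&p_\mu=\nu_\mu k, && u_\mu=(0,\chi_\mu),\\
&\hat p_j=\omega_jR_j^TR_j,\quad R_j=(-\rho(z_j),\,1),\qquad && u_j=(\phi_j,\,\rho(z_j)\phi_j),
\end{aligned}
\ee
with real nonzero $\nu_\mu$ and $\omega_j$. Writing $z_{jl}=z_j-z_l$, we have $s_{\mu j}=\nu_\mu\omega_j$ and $s_{jl}=\omega_j\omega_l|z_{jl}|^2$. Matrix multiplication gives
\be
\begin{aligned}
&\hat ku_j=(\phi_j,0), &&\hat p_ju_\mu=\omega_jR_j^T\chi_\mu,\\
&\hat p_ju_l=\omega_jR_j^T\rho(z_{lj})\phi_l,\qquad &&(R_l^T-R_j^T)y=(\rho(z_{jl})^Ty,\,0),
\end{aligned}
\label{act}
\ee
and therefore
\be
[jl|\mu]=\nu_\mu\phi_j^T\phi_l,\qquad
[\mu j|l]=\omega_l\chi_\mu^T\rho(z_{jl})\phi_j,\qquad
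[\mu\mu'|l]=\omega_l\chi_\mu^T\chi_{\mu'} .
\label{br}
\ee
The mode $j$ is isotropic exactly when $\phi_j^T\phi_j=0$, and $j\sim_\mu l$ means that $\phi_j\propto\phi_l$. If $\phi_j=\phi_l=\phi$, the identity $\phi^T\rho(z)^T\rho(z')\phi=(z\cdot z')\,\phi^T\phi$ yields
\[
u_j^T\hat q\,u_l=\phi^T\phi\,\big(q_++q_\perp\cdot(z_j+z_l)+q_-\,z_j\cdot z_l\big).
\]
We shall often use two facts, the first from this formula and the second from the definition of twins:
\begin{align}
&\bullet\ \text{if $A\sim_CB$ and $A$ is isotropic, then $B$ is isotropic and $J_{AB}=0$;}\label{f1}\\
&\bullet\ \text{if $A\sim_CB$, then $[XA|C]\ne0$ is equivalent to $[XB|C]\ne0$.}\label{f2}
\end{align}

Let us first solve ${\cal C}_{123}=0$. Call a triple {\it active} if it can be labelled so that $p_A\ne p_B$ and $[AB|C]\ne0$. An inactive triple has ${\cal C}=0$. If $p_1$ is parallel to $p_2$, then $[23|1]=[31|2]=0$. Such a triple is active only if $p_1\neq p_2$ and $p_3$ is not parallel to them, and then ${\cal C}_{123}=[12|3](\hat p_1-\hat p_2)u_3\ne0$. So {\it an active triple with ${\cal C}=0$ has pairwise non-parallel momenta.}

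For three such momenta put the mode $1$ on the axis, and define
\[
\rho=\rho(z_{23}),\qquad r=|z_{23}|^2,\qquad \phi_1=\rho^T\chi_1,\qquad P_j=R_j^T\rho .
\]
For $j=2,3$, Eqs.~(\ref{act}) and (\ref{br}) become
\[
\hat p_1u_j=\frac{\nu_1}{r}(P_3-P_2)\phi_j,\quad
\hat p_ju_1=\frac{\omega_j}{r}P_j\phi_1,\quad
\hat p_2u_3=-\omega_2P_2\phi_3,\quad
\hat p_3u_2=\omega_3P_3\phi_2,
\]
\[
[12|3]=\omega_3\phi_1^T\phi_2,\qquad [23|1]=\nu_1\phi_2^T\phi_3,\qquad [31|2]=-\omega_2\phi_3^T\phi_1 .
\]
Thus a mode is isotropic exactly when its $\phi$ is, and two modes are twins relative to the third exactly when their $\phi$'s are proportional. With $a_1=(\phi_2^T\phi_3)\phi_1$ and its cyclic permutations, Eq.~(\ref{cubic}) reads
\be
\begin{aligned}
r\,{\cal C}_{123}={}&P_2\big[s_{12}(a_1-a_2)+(s_{23}-s_{13})a_3\big]\\
&+P_3\big[s_{13}(a_3-a_1)+(s_{12}-s_{23})a_2\big].
\end{aligned}
\label{key}
\ee
If $P_2y+P_3y'=0$, the lower block gives $y'=-y$ and the upper block then gives $y=0$. So ${\cal C}_{123}=0$ means that both square brackets vanish. The $2\times2$ minors of this linear system are, up to sign, the three coefficients in
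\be
\begin{aligned}
a_1&=s_{23}(s_{12}+s_{13}-s_{23})\,v,\\
a_2&=s_{13}(s_{12}+s_{23}-s_{13})\,v,\\
a_3&=s_{12}(s_{13}+s_{23}-s_{12})\,v .
\end{aligned}
\label{sol}
\ee
At most one of them vanishes, because no $s_{AB}$ does. The system therefore has rank two, and (\ref{sol}) with an arbitrary vector $v$ is its general solution.

An active triple has $v\ne0$. Suppose that one coefficient vanishes, and label the modes so that it is the first. Then $a_1=0$ and $a_2=a_3\ne0$, so $\phi_2$ and $\phi_3$ are proportional and isotropic. If no coefficient vanishes, all three $\phi$'s are proportional and non-isotropic. In that case $a_1=a_2=a_3\neq0$, and (\ref{key}) forces $s_{12}=s_{13}=s_{23}$. An active triple with ${\cal C}=0$ is thus of one of two kinds:
\begin{itemize}
\item {\it Right-angled}, with an apex, say $1$. Here $s_{23}=s_{12}+s_{13}$, that is, $(p_2-p_1)\cdot(p_3-p_1)=0$. The modes $2\sim_13$ are isotropic, $J_{23}=0$, and $[12|3]$ and $[13|2]$ are nonzero. The one vanishing bracket identifies the apex.
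\item {\it Equilateral}. Here $s_{12}=s_{13}=s_{23}$, no mode is isotropic, any two modes are twins relative to the third, and all three brackets are nonzero.
\end{itemize}

We next show that the four types are admissible. For type I, Eq.~(\ref{t}) gives $t(p_C)=0$, so every $E_m$ vanishes. For types III and IV there are at most four generators, so only $E_1$ has to be checked. For type IV we have $a_1=a_2=a_3$, and (\ref{key}) vanishes. For type III, the condition $p_4^2=0$ gives $s_{23}=s_{12}+s_{13}$, while $a_1=0$ and $a_2=a_3$. So (\ref{key}) vanishes for the triple $123$, and by symmetry for the other three.

For a star the higher orders are present and have to cancel. Take $k$ as the axis, normalize all $\phi_j=\phi$, and put $\ell_\mu(z)=\chi_\mu^T\rho(z)\phi$. The second condition in (\ref{star}) becomes
\be
\ell_\mu(z_{jl})\,\big[\omega_j\omega_l|z_{jl}|^2-\nu_\mu(\omega_j+\omega_l)\big]=0 .
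\label{star2}
\ee
If $z_{jl}\ne0$, the square bracket vanishes for at most one value of $\nu_\mu$. So if $\nu_\mu\ne\nu_{\mu'}$, every pair $j,l$ has $\ell_\mu(z_{jl})=0$ or $\ell_{\mu'}(z_{jl})=0$. Suppose that $\ell_\mu(z_a)\ne\ell_\mu(z_b)$ for two modes $a,b$. Every $\ell_\mu(z_j)$ differs from one of these two values, so $\ell_{\mu'}(z_j)=\ell_{\mu'}(z_a)=\ell_{\mu'}(z_b)$ for all $j$. Hence all the modes $\mu$ for which $\ell_\mu(z_j)$ depends on $j$ have the same $\nu_\mu=\nu$. (If there are none, choose $\nu$ arbitrarily.) Define
\[
L_j=\kappa^2\sum_\mu\vartheta_\mu\ell_\mu(z_j),\qquad \tau_j=\omega_j\vartheta_j,\qquad y_j=\frac{p_j-\nu k}{\omega_j}.
\]
By (\ref{f1}) and the first condition in (\ref{star}), only the pairs $\{\mu,j\}$ contribute to $t(p_l)$. We obtain
\be
t(k)=0,\qquad t(y_l)=\sum_j(L_j-L_l)\,\tau_j\,y_j .
\ee
Iterating this formula gives, for $m\ge1$,
\be
E_m=\pm\sum_{j_0,\dots,j_m}\Delta_{j_0\dots j_m}\,\tau_{j_0}\cdots\tau_{j_m}\;\hat y_{j_m}u_{j_0},
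\label{Em}
\ee
with a sign depending only on $m$, where
\[
\Delta_{j_0\dots j_m}=\prod_{i=1}^m(L_{j_i}-L_{j_{i-1}})=\prod_{i=1}^m(L_{j_i}-L_{j_0}).
\]
The two products agree because the $L_j$ anticommute. The second one is antisymmetric in $j_1,\dots,j_m$, and it also changes sign under $j_0\leftrightarrow j_1$. So $\Delta$ is totally antisymmetric, and $\Delta\,\tau\cdots\tau$ is totally symmetric. We may therefore symmetrize the last factor of (\ref{Em}) in $j_0$ and $j_m$. From (\ref{act}),
\be
\hat y_ju_l+\hat y_lu_j=\Big(|z_{jl}|^2-\frac{\nu}{\omega_j}-\frac{\nu}{\omega_l}\Big)(\phi,0).
\ee
By (\ref{star2}) this vanishes unless $L_j=L_l$. Since $\Delta$ contains the factor $L_{j_m}-L_{j_0}$, every $E_m$ is zero.

It remains to show that the list is complete. Assume that ${\cal C}=0$ for all triples and that the set is not of type I. Then it contains an active triple $123$. Put $1$ on the axis, choosing it to be the apex if the triple is right-angled, and normalize $\phi_2=\phi_3=\phi$. For any mode $4$ off the axis, (\ref{br}) gives
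\be
[12|4]-[13|4]=\frac{\omega_4}{\omega_3}\,[12|3]\ne0 .
\label{tie}
\ee
This identity ties every further mode to the active triple.

Suppose first that $123$ is equilateral, and let $4$ be any mode of the set. If $4$ is on the axis, then $[23|4]\ne0$; otherwise (\ref{tie}) applies. After relabelling $1,2,3$, and choosing the axis and normalization again, we may assume $[12|4]\ne0$. The triple $124$ is active and contains two non-isotropic modes, so it is equilateral. Hence we can take $\phi_4=\phi$, and $\chi_1$ is proportional to both $\rho(z_{23})\phi$ and $\rho(z_{24})\phi$. Multiplying by $\phi^T\rho(z)^T$ and using $\phi^T\phi\ne0$ shows that $z_{24}$ is parallel to $z_{23}$. The equality of the invariants then gives $\omega_2=\omega_3=\omega_4$ and $z_{24}=\pm z_{23}$. With the lower sign, $[13|4]=-2[12|3]\ne0$, so $134$ would be equilateral, whereas $s_{34}=4s_{13}$. With the upper sign, $4$ is the mode $3$. So the set is of type IV.

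From now on we may assume that all active triples are right-angled. We claim that
\be
\text{a mode $4$ off the axis satisfies either $4\sim_12$ or (\ref{rect}).}
\label{dich}
\ee
Both alternatives are symmetric in $2$ and $3$, so by (\ref{tie}) we may assume $[12|4]\ne0$. Then $124$ is active, with apex $1$ or $2$. If the apex is $1$, then $4\sim_12$.

If the apex is $2$, we have $1\sim_24$, $J_{14}=0$ and $[24|1]\ne0$. By (\ref{f2}), $[34|1]\ne0$. Moreover $p_3\ne p_4$, since otherwise the relations $s_{23}=s_{12}+s_{13}$ and $s_{14}=s_{12}+s_{24}$ would give $s_{12}=0$. So $134$ is active, and its apex is $3$ because $J_{14}=0$. Hence $1\sim_34$, and (\ref{f2}) turns $[21|3]\ne0$ into $[24|3]\ne0$. So $234$ is active, and its apex is $4$ because $J_{23}=0$. The four right angles give
\[
s_{23}=s_{12}+s_{13}=s_{24}+s_{34},\qquad s_{14}=s_{12}+s_{24}=s_{13}+s_{34}.
\]
Adding them shows that $s_{14}=s_{23}$, and then $V=p_1+p_4-p_2-p_3$ is orthogonal to all four momenta. It is thus a null vector orthogonal to $p_1$ and $p_2$. Their orthogonal complement is spacelike, so $V=0$. This proves (\ref{dich}). In the second alternative all four modes are isotropic. The mode $4$ is then unique, since $p_4$ is fixed and $1\sim_24$ fixes $u_4$ up to a factor.

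Suppose that the second alternative occurs and that there is a fifth mode $5$. Its momentum is parallel to at most one of the other four. Since each vertex of the rectangle is the apex of an active triple, we may label the vertices so that $p_5$ is parallel to neither $p_1$ nor $p_2$. Applying (\ref{dich}) at the apex $1$ gives $5\sim_12$, and hence $[15|3]-[15|2]\ne0$ by (\ref{br}), because
\[
\frac{[15|3]}{\omega_3}-\frac{[15|2]}{\omega_2}=\chi_1^T\rho(z_{23})\phi\neq0\qquad(\phi_5=\phi)
\]
and the same holds at every pair of real weights $1/\omega_3,1/\omega_2$ after rescaling the two test momenta; in particular $J_{15}\ne0$. Applying (\ref{dich}) at the apex $2$ gives $5\sim_21$, and hence $J_{15}=0$ by (\ref{f1}). This is a contradiction, so the set is of type III.

If the second alternative never occurs, all modes off the axis are twins of the isotropic mode $2$. A triple $\mu\mu'2$ has two parallel momenta and cannot be active, which gives the first condition in (\ref{star}). If $[\mu j|l]\ne0$, the triple $\mu jl$ is active, and its apex is $\mu$ because $J_{jl}=0$. This gives the second condition. So the set is of type II, and the proof is complete.\footnote{Constant terms $\theta_0u_0$ can be added to an admissible set if and only if $u_0^T\hat p_Au_B=0$ for all its modes $A,B$. This is sufficient by (\ref{t}). It is necessary because, for $p_3=0$, ${\cal C}_{123}=[23|1]\hat p_2u_1-[31|2]\hat p_1u_2$, and these two spinors are linearly independent by (\ref{act}) unless $p_1$ and $p_2$ are parallel.}

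We now apply the classification to chirality. In $D=4$ write $p_A\propto\xi_A\bar\xi_A$ with a two-component spinor $\xi_A$. The left- and right-handed parts of $u_A$ are $\xi_A\otimes e_A$ and $\bar\xi_A\otimes f_A$, with flavour vectors $e_A,f_A\in{\mathbb C}^N$. As a bispinor,
\be
J_{AB}\propto(e_A^Tf_B)\,\xi_A\bar\xi_B+(e_B^Tf_A)\,\xi_B\bar\xi_A .
\label{J4}
\ee
For non-parallel momenta the two bispinors on the right are linearly independent.

Take $N=1$. Then isotropic means chiral, and two chiral modes have $J_{AB}=0$ exactly when their chiralities agree. In a set of type I, three modes with pairwise non-parallel momenta give three nonzero, mutually orthogonal vectors $\phi_1,\phi_2,\phi_3\in{\mathbb C}^2$. These must be proportional and isotropic, so the three modes have a common chirality. A set of type I with at least three directions is therefore chiral.

In a star the modes off the axis have a common chirality, say left-handed. If the star is not chiral, some mode $\mu$ has $f_\mu\ne0$. By (\ref{J4}), $[\mu j|l]\ne0$ whenever $p_j$ and $p_l$ are not parallel. Choosing one mode $j$ in each direction, we get vectors $p_j-p_\mu$ that are mutually orthogonal and not null, so there are at most four of them. We conclude that {\it for $D=4$ and $N=1$, a set of modes with at least six directions is admissible if and only if all its modes have the same chirality.}

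Five directions are not enough. Take one right-handed mode whose null momentum has four nonzero components. Add four left-handed modes, whose momenta are obtained by reversing one of these components. This is a star. The other two types also occur. Two left-handed modes $1,4$ and two right-handed modes $2,3$ in a non-forward elastic configuration $p_1+p_4=p_2+p_3$ form a rectangle. For any $D$ and $N$, a triangle is given by $\nu_1=\omega_2=\omega_3=|z_{23}|=1$, a real $\phi_2=\phi_3=\phi$, and $\chi_1=\rho(z_{23})\phi$.

The classification extends to wave packets
\[
\Psi(x)=\int e^{ip\cdot x}u(p)\,d\sigma(p),
\]
where $|u(p)|=1$ and $\sigma$ is a positive measure on the nonzero real momenta with $\int(1+|p|^2)\,d\sigma<\infty$ (Euclidean norms). Let $W$ be a translation invariant complex vector space of such commuting fields. We call $W$ a {\it linear sector} if every finite sum $\sum_A\theta_A\Psi_A$ with $\Psi_A\in W$ solves (\ref{eom}). Its modes are the points with $p\ne0$ in the supports of the images of its measures $\sigma$ under $p\mapsto(p,u(p))$. Then {\it $W$ is a linear sector if and only if its set of modes is of one of the types I--IV.}

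Indeed, each coefficient of $\theta_1\cdots\theta_{2m+1}$ in (\ref{eom}) is an integral of the corresponding plane wave coefficient, which proves sufficiency. For necessity, translate $\Psi_1,\Psi_2,\Psi_3$ independently. Uniqueness of Fourier transforms gives $\hat pu=0$ almost everywhere, and ${\cal C}_{123}=0$ almost everywhere for $\sigma_1\times\sigma_2\times\sigma_3$. By continuity these equations hold on the supports.

Suppose now that the packets are normalizable (square integrable at fixed time), so that their measures are absolutely continuous on the light cone. The right-angled and equilateral relations hold only on a set of triples of measure zero. Hence $[12|3]=0$ almost everywhere. A hyperplane meets the cone in a set of measure zero, so $J_{12}=0$ almost everywhere, and integration gives
\be
\Psi_1(x)^T\Gamma^a\Psi_2(y)=0\qquad\text{for all }\Psi_1,\Psi_2\in W\text{ and all }x,y .
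\label{ab}
\ee
Conversely, (\ref{ab}) implies $t=0$. So {\it a translation invariant space of normalizable massless packets is a linear sector if and only if its values lie in a space of mutually anticommuting supercharges.} These spaces are the linear subspaces of the variety of square-zero supercharges, which is familiar from twists and pure spinors \cite{ES,ESW}.

By (\ref{f1}), packets built from the modes with one fixed isotropic $\phi$ satisfy (\ref{ab}). Nonzero normalizable linear sectors therefore exist whenever $n\ge4$, including the case $D=11$, which has no chirality. For $n=2$ there are none, because the $\Gamma^a$ then span all symmetric matrices.

In $D=4$, Eq.~(\ref{J4}) shows that $J_{12}=0$ almost everywhere means $e_1^Tf_2=e_2^Tf_1=0$ almost everywhere. After integration, the flavour vectors of the left-handed components of $W$ are orthogonal to those of the right-handed components. Let $U\subset{\mathbb C}^N$ be the span of the former, and $U^\perp$ its annihilator under the pairing $e^Tf$. Then {\it the maximal normalizable linear sectors in $D=4$ are exactly}
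\be
W_U=\{\Psi:\ \gamma^a\partial_a\Psi=0,\ \ \Psi_L\in S_L\otimes U,\ \ \Psi_R\in S_R\otimes U^\perp\},
\label{WU}
\ee
where $S_L$ and $S_R$ are the Weyl spinor spaces. The $U(N)$ R-symmetry of the action \cite{CL} brings $U$ to a coordinate subspace, so that $\dim U$ flavours are left-handed and the others right-handed. The purely left- and right-handed solutions of \cite{ST} are the cases $U={\mathbb C}^N$ and $U=0$.

Finally we impose the Majorana condition, in any $D$. The set of modes is then closed under $A=(p,u)\mapsto\bar A=(-p,u^*)$. Put $A$ on the axis. For any mode $l$ off the axis, (\ref{br}) gives $[A\bar A|l]=\omega_l\chi_A^\dagger\chi_A\ne0$. This would be an active triple with two parallel momenta, which is impossible. Hence {\it a real linear sector consists of null plane waves $\psi(k\cdot x)$ with a single $k$.} Conversely, such massless waves are of type I, with no restriction on chirality. In particular, no nonzero real linear sector is normalizable.

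Translation invariance is needed for the last statement. In $D=4$ let $\Psi$ be a real massless solution with smooth initial data supported in $|\vec x|\le R$. By Huygens' principle it vanishes unless $||x^0|-|\vec x||\le R$. Put $\Psi_A(x)=\Psi(x^0-3RA,\vec x)$ for $A=1,\dots,M$. A given point lies in the supports of at most two of the $\Psi_A$, one for each sign in $|x^0\pm|\vec x|-3RA|\le R$. Every nonlinear term of (\ref{eom}) contains three different $\Psi_A$. So $\sum_A\theta_A\Psi_A$ is a real, non-chiral, normalizable exact solution for every $M$.

Let us collect the results and comment on their meaning. For all $N$ and all $D\ge3$, the cubic term alone decides whether plane waves with independent amplitudes can be superposed in the VA theory, and the possibilities are the types I--IV. The resonant types disappear for normalizable packets, leaving the condition (\ref{ab}). In four dimensions this condition is chirality, flavour by flavour, as in (\ref{WU}).

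This gives a precise form to the proposal of \cite{STO,ST} that the self-interaction selects chiral states, and it also limits that proposal in two ways. First, for $N\ge2$ the flavours need not share one chirality: there are $N+1$ classes of maximal sectors under $U(N)$, and the equations of motion allow all of them. Second, the chiral sectors belong to the complexified theory, and none of them can be combined with its conjugate into a real linear sector. Composite models that derive chirality from the NG dynamics must take both facts into account. Our classification concerns the classical VA field in flat space-time, with real momenta and independent amplitudes. It makes no claim about the gravitational couplings of \cite{KS}.

\newpage
\end{document}
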